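# A short proof of the Gröhn–Rättyä theorem on zeros near a boundary point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröhn and Rättyä related the boundary behaviour of an analytic coefficient $A$ in the unit disc to the accumulation of pairs of zeros of solutions of $f''+Af=0$. We give a short, self-contained proof of their theorem. One direction is an area computation on a disc of fixed hyperbolic radius, and the other is the second derivative test. As a by-product, we strengthen their Carleson-type estimate for the zeros.

## 1. Introduction

Let $A$ be analytic in the unit disc $\mathbb D$, and put
$$N(z)=|A(z)|\,(1-|z|^2)^2 .$$
A *solution* will always mean a solution $f\not\equiv0$ of
$$f''+Af=0$$
in $\mathbb D$. Its zeros are simple, by uniqueness for the initial value problem. We write $D(\zeta,\delta)$ for the open Euclidean disc with centre $\zeta$ and radius $\delta$.

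**Theorem 1** (Gröhn–Rättyä [6, Theorem 1]). *Let $\zeta\in\partial\mathbb D$.*

*(i) Suppose that $w_n\in\mathbb D$, $w_n\to\zeta$ and $N(w_n)\to c\in(3,\infty]$. Then for every $\delta>0$ some solution has two distinct zeros in $D(\zeta,\delta)\cap\mathbb D$.*

*(ii) Conversely, suppose that for every $\delta>0$ some solution has two distinct zeros in $D(\zeta,\delta)\cap\mathbb D$. Then there are $w_n\in\mathbb D$ with $w_n\to\zeta$ and $N(w_n)\to c$ for some $c\in[1,\infty]$.*

### Previous work

Theorem 1 localizes two classical results. Kraus [7] proved that $N\le3$ if no solution has two zeros in $\mathbb D$. Nehari [8] proved that no solution has two zeros if $N\le1$. As noted in [6], part (ii) is implicit in Nehari's proof.

The only earlier proof of (i) that I know is the one in [6]. It applies Kraus's theorem after composing with the Riemann map onto a smooth subdomain bounded by four circular arcs, one of which lies on $\partial\mathbb D$. This map must then be controlled at the boundary. That step uses:

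- Hardy space estimates for its derivatives, taken from [4];
- a decay estimate for its Schwarzian derivative;
- Carathéodory's extension theorem;
- the Julia–Carathéodory theorem and the Schwarz–Pick lemma.

### What is new

The simplification is that **the subdomain need not touch the boundary**. Since $c>3$ strictly, it suffices to use discs of one fixed hyperbolic radius about the points $w_n$, and these discs shrink to $\zeta$. This removes the Riemann map and all the boundary theory listed above.

It also gives more. For any fixed $r$ with $\sqrt{3/c}<r<1$ and all large $n$, some solution has two zeros within pseudo-hyperbolic distance $r$ of $w_n$.

Section 2 contains the whole proof. It does not assume the theorems of Kraus or Nehari, and it does not use Schwarzian derivatives. Beyond basic facts about linear equations and Möbius maps, it needs only the argument principle and Green's formula.

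The two lemmas in Section 2 are classical in substance. Lemma 1 is Kraus's bound on a smaller disc, and we prove it by Gronwall's area argument. Such rescaling goes back to Schwarz [9]; see also [1, §3] and the proofs of Theorems 3 and 5 in [6]. Lemma 2 is Nehari's observation. Our proof reduces the convexity method of Gehring–Pommerenke [5] and Chuaqui–Osgood [2] to a test at a single point.

Section 3 is not needed for Theorem 1. It uses the same computation to prove a stronger form of [6, Theorem 6], that paper's principal result on the distribution of zeros.

## 2. Proof of Theorem 1

For $a\in\mathbb D$ put $R=1-|a|^2$, and consider the automorphism of $\mathbb D$ given by
$$T_a(t)=\frac{a+t}{1+\bar at}=a+\frac{Rt}{1+\bar at}. \tag{1}$$

**Lemma 1.** *If $0<r<1$ and $r^2N(a)>3$, then some solution has two distinct zeros in $\Delta=\{T_a(t):|t|\le r\}$.*

*Proof.* Suppose that every solution has at most one zero in $\Delta$. Let $u,v$ be the solutions with $u(a)=v'(a)=1$ and $u'(a)=v(a)=0$. With $x=z-a$, the differential equation gives
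$$u=1-\tfrac12A(a)x^2+O(x^3),\qquad v=x-\tfrac16A(a)x^3+O(x^4).$$
Hence $u/v=1/x-\frac13A(a)x+O(x^2)$. By (1),
$$G(t):=R\,\frac{u(T_a(t))}{v(T_a(t))}=\frac1t+\bar a+\sum_{n\ge1}c_nt^n,\qquad c_1=-\tfrac13A(a)R^2 .$$

The functions $v$ and $Ru-\omega v$, for $\omega\in\mathbb C$, are solutions. So in $|t|\le r$ the function $G$ has only the simple pole at $0$, and $G-\omega$ has at most one zero, counted with multiplicity. By the argument principle, the curve $\Gamma(\theta)=G(re^{i\theta})$ has winding number at most $0$ about every point not on it.

By Green's formula, the signed area enclosed by $\Gamma$ is therefore at most $0$:
$$0\ \ge\ \frac1{2i}\int_\Gamma\bar\omega\,d\omega=\pi\Big(\sum_{n\ge1}n|c_n|^2r^{2n}-r^{-2}\Big).$$
In particular $r^2|c_1|\le1$. Since $|c_1|=N(a)/3$, this contradicts $r^2N(a)>3$. ∎

**Lemma 2.** *If a solution $f$ vanishes at distinct points $a,b\in\mathbb D$, then $N(w)\ge1$ for some $w\in\mathbb D$ with $|w-a|<|b-a|$.*

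*Proof.* Write $b=T_a(\eta\tanh L)$ with $|\eta|=1$ and $L>0$. For $0\le s\le L$ put
$$z(s)=T_a(\eta\tanh s),\qquad k(s)=\cosh s+\bar a\eta\sinh s,\qquad y(s)=k(s)f(z(s)).$$
Thus $z(s)$ runs along the hyperbolic geodesic from $a$ to $b$, and $k$ does not vanish. From (1),
$$z'=\frac{\eta R}{k^2},\qquad 1-|z|^2=\frac{R}{|k|^2}=|z'|. \tag{2}$$
So $y'=k'f(z)+\eta Rf'(z)/k$. On differentiating again, the two terms containing $f'$ cancel. Since $k''=k$, we get
$$y''=kf(z)+k\,z'^2f''(z)=\big(1-A(z)z'^2\big)\,y .$$
By (2) we have $|A(z)z'^2|=N(z)$. Hence $h=|y|^2$ satisfies
$$h''=2|y'|^2+2\operatorname{Re}(\bar y\,y'')\ \ge\ 2\big(1-N(z)\big)\,h. \tag{3}$$

Now $h(0)=h(L)=0$ and $h\not\equiv0$, so $h$ attains a positive maximum at some $s_0\in(0,L)$. There $h''\le0$, and (3) gives $N(w)\ge1$ for $w=z(s_0)$.

Finally, $|z(s)-a|=R/|\coth s+\bar a\eta|$ is strictly increasing in $s$, because $\coth s$ is decreasing and exceeds $|\bar a\eta|$. Thus $|w-a|<|b-a|$. ∎

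**Proof of Theorem 1.** (i) Fix $r\in(0,1)$ with $r^2c>3$. For large $n$ we have $r^2N(w_n)>3$. By Lemma 1 and (1), some solution then has two distinct zeros in $\mathbb D$ whose distance from $\zeta$ is at most
$$|w_n-\zeta|+\frac{1-|w_n|^2}{1-r}.$$
This quantity tends to $0$.

(ii) Apply Lemma 2 to two zeros of a solution in $D(\zeta,1/n)\cap\mathbb D$. It gives $w_n\in\mathbb D$ with $|w_n-\zeta|<3/n$ and $N(w_n)\ge1$. Pass to a subsequence along which $N(w_n)$ converges in $[1,\infty]$. ∎

## 3. A by-product: logarithmic separation of zeros

Motivated by a question of Chuaqui and Stowe [3], Gröhn and Rättyä also studied the condition
$$N(z)\le1+C(1-|z|),\qquad z\in\mathbb D. \tag{4}$$
By increasing $C$, we may assume $C\ge1$.

The Carleson square over an arc $I\subset\partial\mathbb D$ of length $2\pi\ell$ is
$$Q=\{\rho e^{i\theta}:e^{i\theta}\in I,\ 1-\ell\le\rho<1\},\qquad \ell(Q)=\ell .$$
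Theorem 6 of [6] states that, under (4), the zeros $z_n$ of any solution satisfy
$$\sum_{z_n\in Q}(1-|z_n|)^{1/2}\le K(C)\,\ell(Q)^{1/2}.$$
It is proved there through a univalence theorem for horodiscs. Integrating (3), as in Lyapunov's classical inequality, gives a stronger result directly.

**Theorem 2.** *Assume (4) with $C\ge1$, and let $z_n$ be the zeros of a solution. Put*
$$d_n=1-|z_n|,\qquad \sigma_n=\frac1{4C\log(8C/d_n)} .$$
*Then:*

*(a) $|z_n-z_m|\ge\sigma_n$ whenever $m\ne n$;*

*(b) $\sum_n\sigma_n\le K(C)$;*

*(c) $\sum_{z_n\in Q}d_n^{\,\alpha}\le K(C,\alpha)\,\ell(Q)^\alpha$ for every $\alpha>0$ and every Carleson square $Q$.*

*The constants depend only on the indicated parameters.*

*Proof.* (a) Use the notation of the proof of Lemma 2 with $a=z_n$ and $b=z_m$, and write $d=d_n$. By (2), (3) and (4),
$$-h''\le 2C|z'|\,h(s_0)\qquad\text{on }[0,L].$$
Since $h(0)=0$ and $h'(s_0)=0$, integration by parts gives $h(s_0)=-\int_0^{s_0}s\,h''(s)\,ds$. Therefore
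$$\frac1{2C}\le\int_0^Ls\,|z'(s)|\,ds. \tag{5}$$

The geodesic from $a$ to $b$ is a line segment or a circular arc shorter than a semicircle, so $\int_0^L|z'|\,ds\le2|a-b|$. Also $R\le2d$ and $|k(s)|\ge d\cosh s\ge de^s/2$, so (2) gives $|z'(s)|\le8e^{-2s}/d$.

Put $S=\frac12\log(8C/d)$. Using $s\le S+\max(s-S,0)$ in (5), we obtain
$$\frac1{2C}\le2S|a-b|+\frac8d\int_S^\infty(s-S)e^{-2s}\,ds=2S|a-b|+\frac1{4C}.$$
Hence $|a-b|\ge1/(8CS)=\sigma_n$.

(b) By (a), the discs $D(z_n,\sigma_n/2)$ are pairwise disjoint. They lie in $D(0,2)$, since $\sigma_n<1$.

If $d_n\le\sigma_n/4$, the $n$th disc contains $D(z_n/|z_n|,\sigma_n/4)$, and hence an open arc of $\partial\mathbb D$ of length $\sigma_n/2$. These indices contribute at most $4\pi$ to the sum.

For the other indices, $d_n\log(8C/d_n)>1/(16C)$. Thus $d_n$, and with it $\sigma_n$, has a positive lower bound depending only on $C$. Comparing areas bounds the number of such indices in terms of $C$.

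(c) If $Q$ contains at most one zero, the claim follows from $d_n\le\ell(Q)$. Otherwise (a) gives $\sigma_n\le\operatorname{diam}Q\le8\ell(Q)$ for every $z_n\in Q$.

The function $d^\alpha(\log(8C/d))^{1+\alpha}$ is bounded for $0<d\le1$. So $d_n^{\,\alpha}\le M\sigma_n^{1+\alpha}$ for some $M=M(C,\alpha)$, and
$$\sum_{z_n\in Q}d_n^{\,\alpha}\le M\,\big(8\ell(Q)\big)^\alpha\sum_n\sigma_n .$$
Now apply (b). ∎

The case $\alpha=1/2$ of (c) is [6, Theorem 6]. Theorem 2 does not decide the question of Chuaqui and Stowe, which asks whether (4) forces every solution to have finitely many zeros.
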